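\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Explicit bounds for $3$-coloring a cylinder with two precolored short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a graph in the cylinder whose boundary cycles have length at most $4$ and whose triangles
are non-contractible and pairwise disjoint. Dvo\v{r}\'ak and Lidick\'y showed that only two kinds of
subgraphs can prevent a precoloring of the boundary from extending to a $3$-coloring, provided that
the graph is a chain of at least $40$ graphs, or that the distance between the boundary cycles exceeds
an unspecified constant. We prove that a chain of $10$ graphs suffices, and so does distance $38$.
We also show that a chain of $6$ graphs and distance $7$ do not suffice.
\end{abstract}

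\section{Introduction}

Triangle-free planar graphs are $3$-colorable by the theorem of Gr\"otzsch~\cite{gro}, and the colors
on one facial $4$-cycle can be prescribed. With two prescribed $4$-cycles this fails, however far apart
they are. Dvo\v{r}\'ak and Lidick\'y~\cite{I,II} identified the obstructions that act over long distances, and used
them to describe $4$-critical triangle-free graphs on surfaces~\cite{III}. In this paper we ask how long the
distance has to be.

We begin with the definitions. Graphs are simple, and a \emph{coloring} is a proper coloring
by the elements of $\mathbb{Z}_3$. A \emph{cylindrical graph} is a graph drawn in the sphere with two holes so that
no triangle is contractible and each hole lies in a region bounded by a cycle of length at most $4$.
These two cycles are the \emph{rings} $C_1$ and $C_2$, and the two regions are not counted as faces.
A \emph{precoloring} is a coloring of $C_1\cup C_2$. We say that $G$ \emph{contains} a cylindrical graph $H$ if $H$ is a subgraph
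of $G$ with the same rings. For non-crossing non-contractible $(\le\!4)$-cycles $K$ and $K'$, let $G[K,K']$ be the
cylindrical graph drawn between them.

A cylindrical graph is \emph{tame} if its triangles are pairwise vertex-disjoint. A tame graph $G$ is a
\emph{chain of $c$ graphs} if it has non-contractible $(\le\!4)$-cycles $C_1=D_0,D_1,\ldots,D_c=C_2$, appearing in this order
and including all triangles of $G$, that are pairwise disjoint, except that a ring of length $4$ may meet
the neighboring cycle if that cycle is a triangle. The graph $G[D_{i-1},D_i]$ is the $i$-th \emph{piece} of the chain.

The first obstruction originates in the work of Thomas and Walls~\cite{tw}. Let $T'_n$ consist of the $4$-cycles
$K_j=x_jy_js_{j-1}s_j$ for $1\le j\le n$ and the edges $y_jx_{j+1}$ for $1\le j<n$. It is drawn with all the cycles $K_j$
non-contractible, with rings $K_1$ and $K_n$, and with all faces of length $5$. Its \emph{interface pairs} are $x_1s_0$ and $y_ns_n$.
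To \emph{patch} a vertex of degree three with neighbors $x$, $y$, $z$, replace it by an induced $6$-cycle $xaybzc$, where $a$, $b$, $c$ are new,
and fill this cycle by a graph whose faces have length $4$ and whose $4$-cycles are facial~\cite{bdkly}.
To \emph{frame} a ring $v_1v_2v_3v_4$ with interface pair $v_1v_3$, add a new ring $v_1v'_2v_3v'_4$, where each $v'_i$ is $v_i$ or a new vertex.
A \emph{TW-graph of length $n$} is obtained from $T'_n$ by patching an independent set of vertices and then framing both rings.
The path $s_0s_1\ldots s_n$ is not affected, so the rings are at distance at most $n$.

A \emph{quadrangulation} is a cylindrical graph with all faces of length $4$; it is a \emph{$3,3$-quadrangulation} if its rings are triangles.
The second obstruction, a \emph{near $3,3$-quadrangulation}, arises from a $3,3$-quadrangulation by subdividing at most one edge of each ring.

\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{I,II}]\label{thm-old}
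There are constants $c$ and $D$ with the following property. Suppose that a precoloring of a tame graph $G$ does not extend to $G$.
If $G$ is a chain of at least $c$ graphs, or if its rings are at distance at least $D$,
then $G$ contains a TW-graph or a near $3,3$-quadrangulation.
\end{theorem}

The statement about chains is the main theorem of~\cite{I}, with $c=1056$, lowered there to $c=40$ by a computer search.
The statement about distance is the main theorem of~\cite{II}. No value of $D$ is given there, and the proof
depends on the very large constants of Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt4}. As far as we know, small distance bounds were
available only in special cases, such as quadrangulations~\cite{I} and graphs without contractible $4$-cycles~\cite{girth}.
Dvo\v{r}\'ak and Pek\'arek~\cite{dp} gave an algorithm deciding individual instances of the problem. Our main result is as follows.

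\begin{theorem}\label{thm-main}
Suppose that a precoloring of a tame graph $G$ does not extend to $G$. If
\begin{itemize}
\item[\rm(a)] the distance between the rings of $G$ is at least $38$, or
\item[\rm(b)] $G$ is a chain of at least $10$ graphs,
\end{itemize}
then $G$ contains a TW-graph or a near $3,3$-quadrangulation.
\end{theorem}

In particular, the derivation of Lemma~1.1 in~\cite{II} now shows that in a triangle-free plane graph, any precoloring of a facial $4$-cycle
and of a vertex at distance at least $38$ from it extends. We have not determined the best possible constants,
but the next theorem shows that they lie between $8$ and $38$ for the distance and between $7$ and $10$ for chains.

\begin{theorem}\label{thm-lower}
There is a chain of $6$ graphs with rings at distance $7$ that has a non-extendable precoloring and
contains neither a TW-graph nor a near $3,3$-quadrangulation.
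\end{theorem}

The proof in~\cite{II} turns a long cylinder into a long chain, and for that it needs a bound on the number of faces of length greater than $4$.
We need no such bound. Within three consecutive distance layers, we identify vertices so as to create either
a triangle or an edge cut that no contractible $4$-cycle crosses. Three such triangles, or six such cuts, decide the problem.
We use several results of~\cite{I}, numbered as in its arXiv version, and the computer-assisted theorem of~\cite{girth}. Part (b) also uses the
computer search of~\cite{I}. No new computation is involved. Results stated in these papers for critical graphs are quoted in the form
obtained by applying them to a minimal subgraph with the same extendable precolorings.

Sections~\ref{sec-tw} and~\ref{sec-tri} give criteria for the presence of the two obstructions. Section~\ref{sec-fold} deals with the
identifications. The two parts of Theorem~\ref{thm-main} are proved in Sections~\ref{sec-dist} and~\ref{sec-chain}, and Theorem~\ref{thm-lower}
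in Section~\ref{sec-lower}.

\section{Colorings of TW-graphs}\label{sec-tw}

Two classical theorems are used throughout; see Theorem~1.3 and Lemma~2.4 of~\cite{I} for these formulations.

\begin{theorem}[Aksenov~\cite{aks}]\label{thm-aks}
Every coloring of one ring of a cylindrical graph extends to the whole graph.
\end{theorem}

\begin{theorem}[Gimbel and Thomassen~\cite{gt}]\label{thm-gt}
Let $K$ be a contractible $(\le\!6)$-cycle in a cylindrical graph, and suppose that a coloring of $K$ does not extend to the disk bounded by $K$.
Then $|K|=6$ and some subgraph divides this disk into $4$-faces. Moreover, either $K$ has a chord in the disk, or
alternate vertices of $K$ have three distinct colors.
\end{theorem}

Hence, if $G$ contains a TW-graph, a quadrangulation or a near $3,3$-quadrangulation $H$, then every coloring of $H$ extends to $G$.
We use this without further comment.

Let $C=v_1v_2v_3v_4$ be a ring of a TW-graph of length at least two, with interface pair $v_1v_3$. It is \emph{strong} if neither $v_2$ nor $v_4$
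was created by patching or framing. A coloring of $C$ is \emph{dangerous} if $v_1$ and $v_3$ have different colors, or if $C$ is strong and
only two colors are used. In both cases, $v_2$ and $v_4$ have the same color.

\begin{lemma}[{\cite[Lemma 2.7]{I}}]\label{lem-tw}
In a TW-graph of length $n\ge 2$, a precoloring that is dangerous on both rings does not extend. If $n\ge 4$, then all other precolorings extend.
\end{lemma}

A part of the second assertion survives for length three.

\begin{lemma}\label{lem-four}
Let $H$ be a TW-graph of length $n\ge 3$, let $\alpha$ be a dangerous coloring of one ring, and let $\theta$ be a coloring of the other ring
that is not dangerous. Then $\alpha\cup\pi\theta$ extends to $H$ for at least four permutations $\pi$ of the colors.
\end{lemma}
\begin{proof}
We can assume that $n=3$ and that $\alpha$ colors the ring through $x_1$ and $s_0$. Let $m$ be the color of the other two vertices of this ring.
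Since $\theta$ is not dangerous, there is a coloring $\theta'$ of $K_3$ that agrees with $\theta$ on the common vertices and satisfies
$\theta'(x_3)\neq\theta'(s_2)$. Four permutations satisfy $\pi\theta'(s_2)\neq m$. For each of them, color $K_3$ by $\pi\theta'$, give $y_2$ the
color of $s_2$, give $y_1$ and $s_1$ the color $m$, and give $x_2$ the remaining color. Together with the colors of $x_1$ and $s_0$, this is a coloring of $T'_3$.
Two of the three neighbors of each patched vertex have the same color, so by Theorem~\ref{thm-gt}, every coloring of the boundary of the patch
that agrees on these neighbors extends to the patch. Thus $\alpha\cup\pi\theta$ extends to $H$.
\end{proof}

\begin{lemma}\label{lem-type}
Let $G$ be a cylindrical graph with disjoint rings $C_1$ and $C_2=v_1v_2v_3v_4$, and let $\theta$ be a coloring of $C_1$. Suppose that $v_1$ and $v_3$ have the same
color in every extension of $\theta$. Then $G$ is triangle-free and contains a TW-graph $H$ with interface pair $v_1v_3$.
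If $H$ has length at least three, then $\theta$ is dangerous in $H$.
\end{lemma}
\begin{proof}
If $T$ is a triangle, use Theorem~\ref{thm-aks} to extend $\theta$ to $G[C_1,T]$ and to color $G[T,C_2]$ with different colors on $v_1$ and $v_3$.
Permuting the colors in the latter part so that the colorings agree on $T$ gives a contradiction. Hence $G$ is triangle-free,
and $H$ exists by~\cite[Corollary 4.4]{I}. The last claim follows from Lemma~\ref{lem-four}, applied with a coloring $\alpha$ of $C_2$
such that $\alpha(v_1)\neq\alpha(v_3)$.
\end{proof}

It follows that a TW-graph can be recognized from its ends.

\begin{lemma}\label{lem-ends}
Let $G$ be a cylindrical graph with disjoint rings and let $\psi$ be a precoloring that does not extend. Suppose that for some cycle $K$, the
graph $G[K,C_2]$ contains a TW-graph $H_2$ of length $n_2\ge 3$ in which $\psi$ is dangerous on $C_2$. If $n_2=3$, suppose also that for some cycle $K'$
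in $G[C_1,K]$, the graph $G[C_1,K']$ contains a TW-graph $H_1$ of length at least $3$ in which $\psi$ is dangerous on $C_1$.
Then $G$ contains a TW-graph.
\end{lemma}
\begin{proof}
Delete everything inside the faces of $H_2$; the precoloring $\psi$ still does not extend. Let $v_1v_3$ be the interface pair of $H_2$ on $C_2$.
If $\psi(v_1)=\psi(v_3)$, then $C_2$ is strong, so $v_1$ has degree two and we can recolor it. Hence assume that $\psi(v_1)\neq\psi(v_3)$.
By Lemma~\ref{lem-type}, we are done unless there is a coloring $\varphi$ that agrees with $\psi$ on $C_1$ and has $\varphi(v_1)\neq\varphi(v_3)$.

By Lemma~\ref{lem-tw}, $\varphi$ is not dangerous on $K$ in $H_2$. If $n_2\ge 4$, the same lemma lets us change $\varphi$ on $H_2-V(K)$ into an extension of $\psi$,
a contradiction. If $n_2=3$, then $\varphi$ is also not dangerous on $K'$ in $H_1$. Lemma~\ref{lem-four} gives four permutations for $H_1$ and four for $H_2$,
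and some permutation $\pi$ is suitable for both. Then $\psi$, together with $\pi\varphi$ on $G[K',K]$, extends to $G$, again a contradiction.
\end{proof}

\section{Cylinders with three triangles}\label{sec-tri}

Fix a direction around the cylinder. Along a non-contractible triangle, the colors either always increase by one or always decrease by one,
and accordingly the coloring has \emph{winding number} $1$ or $-1$. The \emph{shifts} of a coloring $\theta$ are the colorings $\theta+a$ for $a\in\mathbb{Z}_3$.
Two colorings of a triangle have the same winding number exactly when they are shifts of each other.

\begin{lemma}[{\cite[Lemmas 2.9 and 2.10]{I}}]\label{lem-33}
Every coloring of a $3,3$-quadrangulation has the same winding number on both rings. If the graph is tame and its rings are at distance at least three,
then every precoloring with this property extends.
\end{lemma}

\begin{lemma}[{\cite[Lemma 5.2]{I}}]\label{lem-force}
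Let $G$ be a cylindrical graph with disjoint rings $C$ and $T$, where $T$ is a triangle. If all extensions of a coloring $\theta$ of $C$
have the same winding number on $T$, then $G$ contains a near $3,3$-quadrangulation $H$. Moreover, either $C$ shares an edge with a triangle (possibly $C$ itself),
or $C=v_1v_2v_3v_4$, where the path $v_1v_2v_3$ lies on a $5$-face of $H$ and $\theta(v_1)\neq\theta(v_3)$.
\end{lemma}

Our identifications do not preserve tameness, so we work with \emph{clusters}, the components of the union of all triangles of a graph.
Two triangles of a cylindrical graph share at most a vertex or an edge. Hence they do not cross, and the triangles are linearly ordered from $C_1$ to $C_2$.

\begin{lemma}\label{lem-grow}
Let $G$ be a cylindrical graph whose rings are triangles in different clusters. Every coloring $\theta$ of $C_1$ has two extensions whose restrictions
to $C_2$ are distinct and have the same winding number.
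\end{lemma}
\begin{proof}
Some two consecutive triangles are disjoint. It suffices to treat the part between them, since the colorings can be extended through
the other two parts by Theorem~\ref{thm-aks} and by shifting. So assume that the rings are disjoint and that there are no other triangles.

If the claim fails, then the colorings of $C_2$ compatible with $\theta$ form a set $\{\theta'\}$ or $\{\theta',\tau\theta'\}$, where $\tau$ is a transposition of colors.
Permuting the colors, we see that each component of the bipartite compatibility graph between the colorings of $C_1$ and those of $C_2$ has at most two vertices on each side.
Glue many copies of $G$ and of its mirror image alternately along corresponding rings. In the resulting chain, a coloring of the first ring is
compatible with at most two colorings of the last one. But the rings are triangles, so by Theorem~\ref{thm-old} the chain contains a $3,3$-quadrangulation,
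and by Lemma~\ref{lem-33} three colorings are compatible.
\end{proof}

\begin{lemma}\label{lem-three}
Let $G$ be a cylindrical graph with a precoloring $\psi$ that does not extend. Let $T_1$, $T_2$, $T_3$ be triangles from three different clusters, in this order.
Suppose that the cluster of $T_3$ is at distance at least two from $C_2$, or that both $G[T_1,T_2]$ and $G[T_2,T_3]$ contain quadrangulations.
Then $G$ contains a near $3,3$-quadrangulation.
\end{lemma}
\begin{proof}
Let $X_i$ be the set of colorings of $T_i$ that extend to $G[C_1,T_i]$ in agreement with $\psi$ on $C_1$, and define $X'_i$ in the same way using $C_2$.
These sets are non-empty, and $X_2\cap X'_2=\emptyset$. It suffices to show that only one winding number occurs in $X_2$ and only one in $X'_2$,
as we can then apply Lemma~\ref{lem-force} on both sides of $T_2$.

By Lemma~\ref{lem-grow}, each of $X_2$ and $X'_2$ contains two colorings with the same winding number. There are only three colorings of each winding number, and therefore
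\begin{equation}\label{eq-two}
\text{neither $X_2$ nor $X'_2$ contains two colorings of each winding number.}
\end{equation}
If $X'_3$ contained both $\theta$ and $\tau\theta$ for a transposition $\tau$, then the two extensions of $\theta$ to $G[T_2,T_3]$ from Lemma~\ref{lem-grow} and their images under $\tau$
would contradict (\ref{eq-two}). So only one winding number occurs in $X'_3$, and likewise in $X_1$. In the case of two quadrangulations we are done by Lemma~\ref{lem-33}.

In the other case, we claim that $|X'_3|\ge 2$. Apply Lemma~\ref{lem-force} to $G[T_3,C_2]$. If $C_2$ shares an edge with a triangle $T$, then the claim follows from
Theorem~\ref{thm-aks} and Lemma~\ref{lem-grow} for $G[T_3,T]$. Otherwise, consider the $3,3$-quadrangulation $H-v_2+v_1v_3$. Its new triangles lie within
distance one of $C_2$, so its rings are in different clusters, and Lemma~\ref{lem-grow} applies again.

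Hence $X'_3$ contains $\theta$ and $\theta+1$ for some $\theta$. Let $R$ be the set of colorings of $T_2$ compatible with $\theta$. Then $X'_2$ contains $R\cup(R+1)$ and consists of shifts
of elements of $R$. By Lemma~\ref{lem-grow} and (\ref{eq-two}), $X'_2$ consists of exactly the three colorings of one winding number. Only the opposite one can occur in $X_2$.
\end{proof}

\section{Folding $4$-faces}\label{sec-fold}

In this section and the next, we fix a precoloring $\psi$ and consider cylindrical graphs with disjoint rings to which it does not extend.
Some of their triangles may be declared \emph{protected}. Such a graph is \emph{minimal} if $\psi$ extends to each proper subgraph that includes the rings and
the protected triangles. A minimal graph is connected by Theorem~\ref{thm-aks}, and its vertices outside the rings and the protected triangles have degree at least three.

\begin{lemma}\label{lem-min}
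Let $K$ be a contractible $(\le\!6)$-cycle in a minimal graph, sharing at most one vertex with each protected triangle. Then $K$ bounds a face,
or $|K|=6$ and all faces inside $K$ have length $4$.
\end{lemma}
\begin{proof}
A protected triangle with an edge inside $K$ would be contractible. Hence, if $K$ does not bound a face, then by minimality some coloring of $K$ does not extend to
its interior. By Theorem~\ref{thm-gt}, $|K|=6$ and the interior is divided by $4$-cycles, and these bound faces by the same argument.
\end{proof}

To \emph{fold} a $4$-face $v_1v_2v_3v_4$ means to identify $v_1$ with $v_3$ inside the face to a vertex $z$, and to suppress parallel edges, keeping the edges of the rings.
The fold is \emph{admissible} if the graph is minimal and $v_1$ and $v_3$ are non-adjacent, do not both belong to $C_1\cup C_2$, and are at distance at least two from
the protected triangles. Clearly $\psi$ does not extend to the resulting graph. Also, $v_2$ and $v_4$ have degree at least three, since a vertex of degree two
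lies on a ring or a protected triangle together with both of its neighbors.

A \emph{cut} is a set $S$ of vertices that includes $C_1$ and is disjoint from $C_2$. An edge or a cycle \emph{crosses} $S$ if it has vertices both in $S$ and outside $S$.
The cut is \emph{clean} if no contractible $4$-cycle crosses it. A $4$-cycle is \emph{straight} if its vertices in $S$ are exactly the two ends of one of its edges;
equivalently, if an odd number of its edges have both ends in $S$. The cut is \emph{even} if no contractible $4$-cycle is straight.
A \emph{clean sequence} is a sequence $S_1,\ldots,S_k$ of clean cuts such that $S_{i+1}$ includes the closed neighborhood $N[S_i]$ for $i<k$.
All these properties pass to subgraphs.

\begin{lemma}\label{lem-fold}
Let $G'$ arise from $G$ by an admissible fold. Then $G'$ is cylindrical, and every clean sequence in $G$ gives a clean sequence in $G'$.
An even cut that contains both or neither of the identified vertices remains even.
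\end{lemma}
\begin{proof}
Let $K'$ be a contractible $(\le\!4)$-cycle of $G'$ that is not the image of a contractible cycle of the same length. Then $K'$ comes from a path between $v_1$ and $v_3$
whose second and penultimate vertices differ from $v_2$ and $v_4$. By symmetry the path avoids $v_2$, and together with $v_1v_2v_3$ it forms a contractible
cycle $K$ of length $|K'|+2$. At most one vertex of $K$ is in a protected triangle, and $K$ does not bound a face since $v_2$ has degree at least three.
By Lemma~\ref{lem-min}, $|K'|=4$ and all faces inside $K$ have length $4$. In particular, $G'$ has no contractible triangle.

A clean cut is crossed neither by the folded face nor by the faces inside $K$, so it is a cut of $G'$ and $K'$ does not cross it.
If $S$ is even, then summing over the faces inside $K$ shows that an even number of edges of $K$ have both ends in $S$.
The path $v_1v_2v_3$ contributes zero or two of them, and thus $K'$ is not straight.
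\end{proof}

Next, we show that the two obstructions can be traced back through a fold.

\begin{lemma}\label{lem-lift}
Let $G'$ arise from $G$ by an admissible fold.
\begin{itemize}
\item[\rm(a)] Suppose that the rings of $G'$ are at distance at least $8$ or that $G'$ has a clean sequence of six cuts. If $G'$ contains a TW-graph, then so does $G$.
\item[\rm(b)] Suppose that the identified vertices are at distance at least two from the rings. If $G'$ contains a near $3,3$-quadrangulation, then so does $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be the subgraph of $G'$ in question. We can assume that $z\in V(H)$.

(a) The length $n$ of $H$ is at least $8$. This is clear under the first assumption. Under the second one, $s_1$ lies on $C_1$ or on a contractible $4$-cycle meeting $C_1$,
and similarly for $s_{n-1}$ and $C_2$, so the path $s_1\ldots s_{n-1}$ crosses all six cuts. By Lemma~\ref{lem-tw}, $\psi$ is dangerous on both rings of $H$.

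Let $\bar K_j$ be the $4$-cycle of $H$ corresponding to $K_j$: a patched vertex is replaced by the vertex of the $6$-cycle that lies between its two neighbors in $K_j$.
Say that a vertex of $H$ has index $j$ if it belongs to $K_j$, or was created by patching a vertex of $K_j$ or by framing $K_j$.
Let $p$ and $q$ be the smallest and the largest index of $z$. Then $q\le p+1$, and by symmetry we can assume that $p+q\le n+1$.
If $q\le n-4$, then $H[\bar K_{n-3},C_2]$ is a TW-graph of length $4$ avoiding $z$. Otherwise $n=8$, $p=4$ and $q=5$, and $H[C_1,\bar K_3]$ and $H[\bar K_6,C_2]$ are
TW-graphs of length $3$ avoiding $z$. These are subgraphs of $G$, and Lemma~\ref{lem-ends} applies.

(b) If all edges of $H$ at $z$ come from $v_1$, or all come from $v_3$, then $G$ contains $H$. Otherwise, undo the fold in $H$ and add the cycle $v_1v_2v_3v_4$.
This creates one $4$-face, and changes the length of another face only if for some $i\in\{2,4\}$, the edge $zv_i$ of $G'$ is drawn inside it.
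Such a face has length $4$, because the $5$-faces of $H$ lie within distance one of the rings, and $v_i$ is in its interior, because $G'$ has no contractible triangles.
It turns into a disk bounded by a $6$-cycle through $v_1v_iv_3$. As $v_i$ has degree at least three, Lemma~\ref{lem-min} shows that all faces of $G$ in this disk have length $4$.
Adding them gives a near $3,3$-quadrangulation.
\end{proof}

Clean cuts allow us to apply the following theorem to graphs with $4$-faces.

\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{girth}; see {\cite[Theorem 3.6]{I}}]\label{thm-girth}
Suppose that a cylindrical graph has no contractible $4$-cycles and that its rings are at distance at least $6$.
If some precoloring does not extend, then the graph contains $T'_n$ for some $n$.
\end{theorem}

\begin{lemma}\label{lem-six}
If $\psi$ does not extend to a cylindrical graph $G$ with a clean sequence of six cuts, then $G$ contains a TW-graph.
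\end{lemma}
\begin{proof}
We use induction on the size of $G$, with no triangles protected, and so we can assume that $G$ is minimal. If $G$ has no $4$-face, use Lemma~\ref{lem-min} and Theorem~\ref{thm-girth}.
Otherwise consider a $4$-face. It meets at most one ring, and it has a vertex outside that ring, since rings are induced and non-contractible.
If the fold of two of its opposite vertices is not admissible, then they are joined outside the face by an edge or by a curve through the hole.
By planarity, this cannot happen for both pairs. Hence there is an admissible fold, and the claim follows from Lemma~\ref{lem-fold}, the induction hypothesis and Lemma~\ref{lem-lift}(a).
\end{proof}

\section{Distant rings}\label{sec-dist}

Consider a graph with a set of protected triangles and a clean sequence $S_1,\ldots,S_k$, where possibly $k=0$. We say that it has \emph{depth} $r$ if
\begin{itemize}
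\item[(D1)] the ring $C_1$, the protected triangles, and all triangles that meet another triangle are at distance at least $r+2$ from $C_2$,
\item[(D2)] the protected triangles belong to different clusters, and
\item[(D3)] if $k\ge 1$, then $N[S_k]$ is at distance at least $r$ from $C_2$.
\end{itemize}
The following lemma is the core of the proof. Two of its ingredients, the reduction to faces that have two vertices in each of two consecutive distance layers and the identification along a
zigzag in a cylindrical grid, are adapted from~\cite{II}, which builds on~\cite{dkt5}.

\begin{lemma}\label{lem-step}
Let $G$ have $t$ protected triangles, a clean sequence of $k$ cuts, and depth $r\ge 7$. By taking subgraphs and by admissible folds of vertices at distance at least two from the rings,
we can obtain a graph to which $\psi$ does not extend and that has either
\begin{itemize}
\item $t+1$ protected triangles, a clean sequence of $k$ cuts, and depth $r-7$, or
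\item $t$ protected triangles, a clean sequence of $k+1$ cuts, and depth $r-3$.
\end{itemize}
Throughout the process, the distance between the rings is at least $k+r-3$.
\end{lemma}
\begin{proof}
We use induction on the size of $G$, and so we can assume that $G$ is minimal. Replace each cut $S_i$ by the vertex set of the component of $G[S_i]$ that includes $C_1$; the sequence remains clean.
Let $b(v)$ be the distance from $v$ to $C_2$ in $G$. If a triangle has a vertex with $r-4\le b\le r+1$, then by (D1) it is unprotected and disjoint from all other triangles.
Protecting it gives the first outcome. Assume that there is no such triangle.

The \emph{band} consists of the vertices with $r-3\le b\le r$. All folds below identify two vertices of the band. The new vertex is again counted in the band,
and after each fold we pass to a minimal subgraph. The band stays at distance at least two from the cycles listed in (D1) and at least $r-3$ from $C_2$.
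Consequently, these cycles stay at distance at least $r-1$ from $C_2$, and all vertices with $b\ge r-3$, including those of $N[S_k]$, stay at distance at least $r-3$ from $C_2$.
This gives the last claim of the lemma.

As long as no new triangle has appeared, the folds are admissible. If a fold creates triangles, then they consist of vertices of the band and their neighbors.
Hence they are disjoint from the old triangles and are at distance at least $r-4$ from $C_2$, and protecting one of them gives the first outcome.
Therefore, we can assume that no fold creates a triangle. Note also that by Lemma~\ref{lem-min}, contractible $4$-cycles meeting the band bound faces.

\medskip\noindent\emph{Step 1: Ladders.}
Let $A$ be the component including $C_1$ of the subgraph induced by the vertices with $b\ge r$. It includes $N[S_k]$. It also includes the triangles listed in (D1),
since each of them separates the rings and $G$ is connected. Call a vertex \emph{tight} if it lies on a path of length $r$ from $A$ to $C_2$.

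Consider a $4$-face with a vertex satisfying $b\in\{r-1,r-2\}$. If two of its opposite vertices have the same value of $b$, then they are in the band,
and folding them changes no distance to $C_2$. Otherwise, the face is $xx'y'y$ with $b(x)=b(x')=b(y)+1=b(y')+1$. If $x$ is not tight, then no shortest path from a vertex of $A$ to $C_2$ uses $x$,
and so identifying $x$ with $y'$ does not decrease the distance from any vertex of $A$ to $C_2$. In both cases the depth is preserved, and we finish by induction.
Thus we can assume that every such face has the second form, with $x$ and $x'$ (and hence also $y$ and $y'$) tight.
We call it a \emph{lower ladder} of $xx'$ and an \emph{upper ladder} of $yy'$.

\medskip\noindent\emph{Step 2: An even cut.}
We find an even cut $S\supseteq V(A)$ such that its crossing edges have both ends in the band, and $N[S]$ contains no vertex with $b<r-3$.

For $j\in\{1,2\}$, let $L_j$ be the set of tight vertices with $b=r-j$. Each vertex of $L_j$ has a neighbor in the connected set $A_j$, where $A_1=V(A)$ and $A_2=V(A)\cup L_1$,
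and a neighbor in the connected set $B_j=\{v:b(v)<r-j\}$. As $G$ has no $K_{3,3}$ minor, $G[L_j]$ has maximum degree at most two. Moreover, by planarity a cycle in $G[L_j]$
separates $A_j$ from $B_j$, so it is non-contractible and equal to $G[L_j]$.

For $Y\subseteq L_j$, consider the cut $\{v:b(v)>r-j\}\cup Y$. Each contractible $4$-cycle crossing it is a ladder of an edge $e$ of $G[L_j]$.
An upper ladder is straight only if $e$ has no end in $Y$, and a lower ladder only if $e$ has both ends in $Y$.
If $G[L_j]$ is bipartite, let $Y$ be a color class. If it is an odd cycle and some edge $e$ lacks an upper or a lower ladder, let $Y$ contain neither or both ends of $e$, respectively,
and exactly one end of every other edge. This gives the required cut.

It remains to consider the case that $Q_1=G[L_1]$ and $Q_2=G[L_2]$ are odd cycles and all their edges have both ladders. The ladders between $Q_1$ and $Q_2$ use all the edges of both cycles.
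Since $G$ is simple, consecutive ladders share an edge. Hence $Q_1=q_1\ldots q_m$ and $Q_2=p_1\ldots p_m$ with $m$ odd, and only the edges $q_hp_h$ are drawn between them.
Let $(z_h,\bar z_h)$ be $(p_h,q_h)$ for odd $h$ and $(q_h,p_h)$ for even $h$. For $1\le i\le m$, put
$$Z_i=\{z_1,\ldots,z_i,\bar z_{i+1},\ldots,\bar z_m\}.$$
The only edge with both ends in $Z_i$ is $z_i\bar z_{i+1}$ if $i<m$, and $z_mz_1$ if $i=m$.
For odd $i$, let $S^i$ consist of $V(Q_1)\setminus Z_i$ and of the vertices strictly on the $C_1$ side of $Q_1$. For even $i$, let the complement of $S^i$ consist of $V(Q_2)\setminus Z_i$ and
of the vertices strictly on the $C_2$ side of $Q_2$. In both cases, $Z_i$ lies on one side of $S^i$ and meets every crossing edge, and for $i<m$ the only crossing edge at $\bar z_{i+1}$ leads to $z_{i+1}$.
Therefore, a $4$-cycle that is straight for $S^i$ contains the path $z_i\bar z_{i+1}z_{i+1}$ if $i<m$, and the edge $z_mz_1$ if $i=m$.
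This remains true after identifying $z_1,\ldots,z_i$ and taking subgraphs.

We now go through $i=1,\ldots,m-1$, with $z_1,\ldots,z_i$ already identified. If $S^i$ is even in the current graph, we stop and let $S=S^i$.
Otherwise, $z_i$ and $z_{i+1}$ are opposite on a $4$-face, and we fold them. If we never stop, then the last fold, being admissible, shows that the edge $z_mz_1$ has been deleted.
Then $S=S^m$ is even.

\medskip\noindent\emph{Step 3: A clean cut.}
Suppose that a contractible $4$-cycle crosses $S$. It bounds a face and is not straight, so it has a vertex whose two neighbors on the cycle are both on the other side of $S$.
These neighbors are in the band. Fold them; by Lemma~\ref{lem-fold}, $S$ remains even. Repeat this until $S$ is clean.
By Lemma~\ref{lem-fold}, $S_1,\ldots,S_k,S$ is then a clean sequence, and by the distance estimates above, the graph has depth $r-3$.
\end{proof}

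\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
With no cuts and no protected triangles, $G$ has depth $36$. Apply Lemma~\ref{lem-step} repeatedly as long as $k\le 5$ and $t\le 2$. This is possible, since then
$r=36-3k-7t\ge 7$. The rings always remain at distance at least $k+r-3\ge 19-2k\ge 9$.

If we stop with $k=6$, then the final graph contains a TW-graph by Lemma~\ref{lem-six}. If we stop with $t=3$, then the depth is non-negative, so the three clusters of the protected triangles
are at distance at least two from $C_2$. By Lemma~\ref{lem-three}, the final graph contains a near $3,3$-quadrangulation. In either case, Lemma~\ref{lem-lift} carries the conclusion back to $G$.
\end{proof}

\section{Short chains}\label{sec-chain}

A piece of a chain is \emph{quadrangulated} if it contains a quadrangulation. Its rings then have the same length, and so they are disjoint.
The computer search in~\cite{I} gave the following.

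\begin{lemma}[{\cite[Lemma 3.12]{I}}]\label{lem-comp}
Let $G$ be a chain of at least $7$ graphs, at least $3$ of which are not quadrangulated. If a ring is a triangle, then every precoloring extends.
Otherwise, for each coloring $\theta$ of $C_1$ there are opposite vertices $v$ and $v'$ of $C_2$ such that $\theta\cup\theta'$ extends whenever $\theta'$ is a coloring of $C_2$ with $\theta'(v)\neq\theta'(v')$.
\end{lemma}

For quadrangulated pieces we use the standard description of colorings by height functions.

\begin{lemma}\label{lem-bip}
Let $G$ be a quadrangulation with rings of length $4$ at distance at least $e\ge 2$, and let $\theta$ and $\theta'$ be colorings of $C_1$ and $C_2$.
Then $\theta\cup(\theta'+a)$ extends for at least $\min(3,e-1)$ values $a\in\mathbb{Z}_3$.
\end{lemma}
\begin{proof}
The graph $G$ is connected and bipartite; let $d$ denote its distance function. Lift $\theta$ and $\theta'$ to integer functions $h$ and $h'$ that change by exactly one along each edge of the rings.
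Adding $3$ if needed, we can assume that both are even exactly on the same color class of $G$. The numbers
$$M=\max\bigl(h(x)-h'(y)-d(x,y)\bigr)\quad\text{and}\quad M'=\min\bigl(h(x)-h'(y)+d(x,y)\bigr),$$
taken over $x\in V(C_1)$ and $y\in V(C_2)$, are even, and $M'-M\ge 2e-4$. For each even $a$ with $M\le a\le M'$, the function $g=h\cup(h'+a)$ satisfies $|g(x)-g(y)|\le d(x,y)$
for all ring vertices $x$ and $y$. Hence $v\mapsto\min_x(g(x)+d(x,v))$ extends $g$, and by parity it changes by exactly one along every edge. Modulo $3$, it is a coloring.
\end{proof}

For the rest of the section, let $G$ be a chain of $c\ge 10$ graphs with cycles $D_0,\ldots,D_c$, and let $\psi$ be a precoloring that does not extend.
Let $X_i$ be the set of colorings of $D_i$ that extend to $G[C_1,D_i]$ in agreement with $\psi$ on $C_1$, and let $\mu_i$ be the largest number of shifts of a single coloring
that belong to $X_i$. By Theorem~\ref{thm-aks}, $1\le\mu_0\le\mu_1\le\ldots$. Define $\mu'_i$ in the same way from the side of $C_2$.

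\begin{lemma}\label{lem-shift}
If $i\ge 3$ and the $i$-th piece is quadrangulated, then $\mu_i\ge 2$. If moreover $|D_i|=4$ and the next piece is also quadrangulated, then $\mu_{i+1}=3$.
\end{lemma}
\begin{proof}
For $|D_i|=3$, use Lemma~\ref{lem-grow}. Otherwise, let $U$ and $W$ be the color classes of the quadrangulations of the pieces in question, and write $(\alpha,\beta)$ for the coloring of a $4$-cycle
with $\alpha$ on $U$ and $\beta$ on $W$. The six such colorings form two classes of shifts. Every coloring of $D_{i-1}$ is constant on $U$ or on $W$.
If a member of $X_{i-1}$ has the constant value $\alpha$ on $U$, then $(\alpha,\beta)\in X_i$ for both $\beta\neq\alpha$, and similarly for $W$.

Suppose that only one pair of a class and a constant value occurs in $X_{i-1}$, say with the class $U$. Then $|X_{i-1}|\le 2$. By Lemma~\ref{lem-type},
$G[C_1,D_{i-1}]$ is triangle-free, so its rings are at distance at least two, and it contains a TW-graph of some length $n$ with interface pair $U\cap V(D_{i-1})$.
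If a vertex of $D_{i-1}$ were created by framing, we could recolor it to make the coloring constant on $W$ as well. Hence $s_{n-1}\in V(D_{i-1})$ and $n\ge 3$.
But then $|X_{i-1}|\ge 4$ by Lemmas~\ref{lem-tw}, \ref{lem-four} and~\ref{lem-type}, a contradiction.

Thus two pairs occur, and $X_i$ contains at least three of the six colorings. Two of them are of the form $(\alpha,\beta)$ and $(\alpha+1,\beta+1)$, which proves the first claim.
If the next piece is quadrangulated, then $X_{i+1}$ contains all six except possibly $(\alpha+2,\beta+2)$, which proves the second one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Assume that $G$ contains no near $3,3$-quadrangulation. We first show that at least three of the first seven pieces are not quadrangulated.
Otherwise, at least five of them are quadrangulated, and these form at most three maximal runs of consecutive pieces. By Lemma~\ref{lem-three}, the cycles $D_i$ in a run of length at least two have length $4$.
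Let the first run of length $e\ge 2$ lie between $D_i$ and $D_j$. We claim that
$$\mu_i+\min(3,e-1)+\mu'_j\ge 5.$$
This is clear for $e\ge 4$. If $e=3$, then there is a later run or there are two earlier ones, so $\mu'_j\ge 2$ or $\mu_i\ge 2$ by Lemma~\ref{lem-shift} and symmetry.
If $e=2$, then there is a later run of length at least two, and $\mu'_j=3$.

Choose colorings $\theta$ of $D_i$ and $\theta'$ of $D_j$ attaining $\mu_i$ and $\mu'_j$, with the corresponding sets of shifts $I,I'\subseteq\mathbb{Z}_3$.
Let $J$ be the set of those $a$ for which $\theta\cup(\theta'+a)$ extends to the run. By Lemma~\ref{lem-bip}, the three sets are non-empty and their sizes sum to at least $5$.
Since $|I+J|\ge\min(3,|I|+|J|-1)$, the set $I+J$ meets $I'$. Hence $\psi$ extends, which is a contradiction.

We can therefore apply Lemma~\ref{lem-comp} to $G[C_1,D_{c-3}]$. As $\psi$ does not extend, Theorem~\ref{thm-aks} shows that its rings have length $4$, and that some two opposite vertices of $D_{c-3}$
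have the same color in every coloring of $G[D_{c-3},C_2]$ agreeing with $\psi$ on $C_2$. By Lemma~\ref{lem-type}, this graph is triangle-free, so its rings are at distance at least three,
and it contains a TW-graph, necessarily of length at least three, in which $\psi$ is dangerous on $C_2$. By symmetry, the analogous statement holds for $G[C_1,D_3]$.
By Lemma~\ref{lem-ends}, $G$ contains a TW-graph.
\end{proof}

\section{A lower bound}\label{sec-lower}

The example uses a triangle to copy a color, in the same way as the quasiedge of Havel~\cite{havel}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Take nested non-contractible cycles $u_1u_2u_3u_4$, $wpw'p'$ and $abc$. Join both $w$ and $w'$ to $u_1$ and $u_3$, and add the edges $wa$ and $w'b$.
Put a second copy of this graph, with starred vertices, at the other end of the cylinder. Between the two triangles, draw a non-contractible cycle $k_1k_2k_3k_4$, and add the edges
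$$ak_1,\ ck_2,\ bk_3\qquad\text{and}\qquad a^*k_2,\ c^*k_3,\ b^*k_4.$$
The resulting graph is tame, and the seven cycles make it a chain of $6$ graphs. The vertices $k_1$ and $k_3$ are at distances $3$ and $4$ from the two rings,
and $k_2$ and $k_4$ are at distances $4$ and $3$. Hence the rings are at distance $7$.

Color both rings by $1,0,2,0$, starting with $u_1$ and $u_1^*$. In any extension, $w$ and $w'$ have color $0$, so $a$ and $b$ have the colors $1$ and $2$ in some order and $c$ has color $0$.
If neither $k_1$ nor $k_3$ had color $0$, then they would have different colors, leaving no color for $k_2$. So $k_1$ or $k_3$ has color $0$, and by symmetry so does $k_2$ or $k_4$. This is impossible.

The graph has a triangle, so as in the proof of Lemma~\ref{lem-type}, for any choice of opposite pairs on the two rings there is a coloring that gives different colors to the vertices of each pair.
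By Lemma~\ref{lem-tw}, it contains no TW-graph. It contains no near $3,3$-quadrangulation either, since that would have a $5$-face within distance one of a ring, while the
vertices within distance one of each ring induce a bipartite graph.
\end{proof}

\end{document}
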